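\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CM}{\mathcal M}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\SF}{\mathscr F}
\newcommand{\HB}{\mathcal{HB}}
\newcommand{\MTL}{\mathcal{MTL}}
\newcommand{\TLB}{\mathcal{TLB}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sdim}{\mathrm{sdim}}
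\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\e}{\mathbf e}
\newcommand{\f}{\mathbf f}
\newcommand{\h}{\mathbf h}

\begin{document}

\title[Polar Brauer categories and highest weight modules]{Polar Brauer categories and highest weight modules: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehrer and Zhang construct a functor from the coloured Brauer category with infinitesimal braids to modules for a Lie superalgebra. For $\fsp_2$ they show that it identifies a Temperley-Lieb category of type $B$ with the category of modules $M_\lambda\ot V^{\ot r}$, provided the Verma module $M_\lambda$ is projective. We give short proofs of both theorems. The first is reduced to one identity. The second is proved by comparing leading coefficients of singular vectors. This needs no projectivity, cellular theory or dimension count, and works for every $\lambda\in\C$.
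\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and background}

We give short proofs of two theorems in the paper \cite{LZ} of Lehrer and Zhang. Their main construction \cite[Theorem 2.19]{LZ} is a monoidal functor from a category of diagrams to modules for a Lie superalgebra. Their concluding result \cite[Theorem 7.3]{LZ} says that for $\fsp_2$ and a projective Verma module, this functor induces an isomorphism of categories. We prove both from the defining relations, using no result of \cite{LZ}, and we remove the projectivity hypothesis from the second. We first recall the earlier work.

\subsection{Casimir tensors and infinitesimal braids}\label{ss:casimir}
The Casimir tensor of a Lie algebra with an invariant form acts on the tensor product of any two modules. This action is natural in each module, and naturality implies the four-term relations. The observation underlies Cartier's infinitesimal symmetric categories \cite{Ca}, \cite[\S XX.4]{K}; for Lie superalgebras see \cite{Ge}. The categories of \cite{LZ} add self-dual colours and coupons. The extra relations are verified there by computing in dual bases.

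\subsection{Verma modules and Temperley-Lieb categories}
Let $M_\lambda$ be a Verma module for $\fsp_2=\mathfrak{sl}_2$, and let $V$ be the two-dimensional simple module. The diagrams which describe maps between the modules $M_\lambda\ot V^{\ot r}$ go back to the blob algebra of Martin and Saleur \cite{MS}. For the quantum group, the isomorphism of categories was proved by Iohara, Lehrer and Zhang \cite{ILZ} when $M_\lambda$ is projective. Universal and generic highest weights are treated in \cite{LV,LNV,FRS}.

The proof of \cite[Theorem 7.3]{LZ} adapts that of \cite{ILZ}. Projectivity gives the dimension of each space of homomorphisms. The diagram spaces are filtered by cell modules for the Temperley-Lieb algebra, whose known dimensions add up to the same number. Finally, the cell modules are simple and the functor is non-zero on each of them, so the functor is injective.

\subsection{Content of this paper}

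\subsubsection{}
Section \ref{sect:HB} constructs the functor (Theorem \ref{thm:functor}). Every relation involving infinitesimal braids is deduced from the symmetry of the Casimir tensor and a single identity. The idea is the known one of \S\ref{ss:casimir}. Our only addition is to apply it to all the relations of \cite{LZ} at once, which removes the computations in bases.

\subsubsection{}
The new argument is in Sections \ref{sect:TLB} and \ref{sect:sp2}. Let $\BB$ be a cup joined to the pole by a connector. Four rules show that the morphisms out of the pole are spanned by the diagrams $D\BB^k$, where $D$ consists of cups and through strings. On the other side, expand a singular vector of $M_\lambda\ot V^{\ot n}$ in powers of the lowering operator. Its leading coefficient is a highest weight vector of $V^{\ot n}$, and the leading coefficients supplied by the $D\BB^k$ form a basis of such vectors. This gives fullness and faithfulness together, for all $\lambda$ (Theorem \ref{thm:iso}).

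\subsubsection{}
The spanning diagrams are the standard diagrams of \cite[\S 3.6]{LZ}. The basis of highest weight vectors is classical \cite{RTW,FK,FP}, and we include its short proof. Top degree terms in Verma modules are a familiar tool for proving linear independence of diagrams \cite{BCNR,RS}, and one such term is computed for each cell module in \cite[\S 7]{LZ}. Here they also prove fullness, so that nothing needs to be counted.

\section{Coloured Brauer categories with infinitesimal braids}\label{sect:HB}

We work over $\C$. Module homomorphisms are even, and $\tau$ denotes the signed flip of super vector spaces.

\subsection{Generators and relations}
Fix finite sets $\CM\supseteq\CV$ of colours and scalars $\delta_v$ for $v\in\CV$. Fix also a set $\CG_1$ of symbols $g:\bs\to\bt$, where $\bs,\bt$ are sequences of colours. Write $\bs^\vee$ for the reversed sequence, and $I$ for an identity morphism. The following restates \cite[Definition 2.8]{LZ}.

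\begin{definition}
$\HB_{\CG_1}(\delta_\CV)$ is the linear strict monoidal category generated by the objects $a\in\CM$ and the following morphisms: crossings $X_{ab}:(a,b)\to(b,a)$; caps $\cap_v:(v,v)\to\emptyset$ and cups $\cup^v:\emptyset\to(v,v)$ for $v\in\CV$; connectors $\BH(a,b):(a,b)\to(a,b)$; and the elements of $\CG_1$. Connectors and elements of $\CG_1$ are called coupons. The relations are as follows.
\begin{enumerate}
\item[(R1)] The crossings define a symmetry: they are involutive, satisfy the braid relation, and slide over every generator.
\item[(R2)] For each $v\in\CV$ we have $\cap\circ\cup=\delta_v$ and
\[
(I\ot\cap)(\cup\ot I)=I=(\cap\ot I)(I\ot X)(\cup\ot I),
\]
together with the mirror images of these relations.
\item[(R3)] If $g:\bs\to\bt$ and its designated dual $g^\vee:\bt^\vee\to\bs^\vee$ are coupons with all colours in $\CV$, then
\[
g^\vee=(\Cap\ot I)(I\ot g\ot I)(I\ot\Cup).
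\]
Here $\Cap:(\bt^\vee,\bt)\to\emptyset$ and $\Cup:\emptyset\to(\bs,\bs^\vee)$ are nested caps and cups. The dual of $\BH(a,b)$ is $\BH(b,a)$.
\item[(R4)] $X_{ba}\BH(b,a)=\BH(a,b)X_{ba}$.
\item[(R5)] $(I\ot\cap_v\ot I)(\BH(a,v)\ot X_{vv})(I\ot\cup^v\ot I)=-\BH(a,v)$, together with its mirror image.
\item[(R6)] On any three strings, with $\BH_{13}=(I\ot X)\BH_{12}(I\ot X)$,
\[
[\BH_{12},\BH_{13}+\BH_{23}]=0=[\BH_{12}+\BH_{13},\BH_{23}].
\]
\end{enumerate}
\end{definition}

\subsection{Representations of $\HB_{\CG_1}(\delta_\CV)$}
Let $\fg$ be a finite dimensional Lie superalgebra with an even, non-degenerate, supersymmetric invariant form. The inverse of the form is an even, supersymmetric, invariant tensor $t\in\fg\ot\fg$, called the tempered Casimir operator in \cite{LZ}. On a tensor product of modules, let $t_{ij}$ be the action of $t$ on the factors $i$ and $j$. It commutes with $\fg$, and $t_{ij}=t_{ji}$.

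\begin{lemma}\label{lem:nat}
Let $\phi:A_1\ot\dots\ot A_p\to B_1\ot\dots\ot B_q$ be a $\fg$-homomorphism, where $p,q\ge0$. Let $P$ be a $\fg$-module, placed in position $0$. Then
\[
(\id_P\ot\phi)\sum_{i=1}^p t_{0i}=\sum_{j=1}^q t_{0j}\,(\id_P\ot\phi).
\]
\end{lemma}

\begin{proof}
Elements of $\fg$ act on tensor products by the Leibniz rule. So the two sums are the actions of $t$ on $P\ot A$ and $P\ot B$, where $A$ and $B$ are the source and target of $\phi$. The identity holds because $\phi$ commutes with $\fg$.
\end{proof}

Now let $\CM$ be a finite set of $\fg$-modules, and let $\CT(\CM)$ be the full subcategory of their tensor products. Assume that each $L\in\CV$ is finite dimensional and carries an even, non-degenerate, supersymmetric invariant form $\omega_L$. This includes the self-dual simple modules of \cite{LZ}, whose parity is chosen there to make the form supersymmetric. Let $\check\omega_L:\C\to L\ot L$ be the inverse of $\omega_L$, and put $\delta_L=\sdim L$.

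\begin{theorem}\label{thm:functor}
Assign to each $g\in\CG_1$ a $\fg$-homomorphism $\SF(g)$ between the corresponding tensor products, in such a way that these maps obey {\rm(R3)}. The assignment extends uniquely to a monoidal functor $\SF:\HB_{\CG_1}(\delta_\CV)\to\CT(\CM)$ which sends each colour to itself and satisfies
\[
X_{MM'}\mapsto\tau,\qquad \cap_L\mapsto\omega_L,\qquad \cup^L\mapsto\check\omega_L,\qquad \BH(M,M')\mapsto t|_{M\ot M'}.
\]
\end{theorem}

\begin{proof}
The generators have prescribed images, so only the relations need checking.

Relation (R1) holds because $\tau$ is a symmetry. The straightening relations in (R2) say that $\check\omega$ is inverse to $\omega$. Since $\omega\tau=\omega$, its inverse satisfies $\tau\check\omega=\check\omega$. By sliding, the curl in (R2) is therefore $(\id\ot\omega)(\tau\check\omega\ot\id)=\id$, and its mirror image is similar. The loop $\omega\check\omega=\omega\tau\check\omega$ is the supertrace of $\id_L$.

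Relation (R4) is the supersymmetry of $t$. Taking $\phi=t$ in Lemma \ref{lem:nat} gives $[t_{01}+t_{02},t_{12}]=0$. After renumbering the factors, this is either relation of (R6).

Taking $\phi=\omega$ in Lemma \ref{lem:nat} gives
\begin{equation}\label{eq:slide}
\omega_{jk}\,t_{ij}=-\omega_{jk}\,t_{ik},
\end{equation}
where $\omega_{jk}$ contracts the factors $j$ and $k$. Thus an end of a connector passes over a cap at the cost of a sign. The left side of (R5) becomes
\[
\omega_{12}\,t_{01}\,\tau_{23}\,\check\omega_{12}
=-\omega_{12}\,t_{02}\,\tau_{23}\,\check\omega_{12}
=-(\omega_{12}\,\tau_{23}\,\check\omega_{12})\,t=-t,
\]
since the bracket is a curl. The mirror image is treated in the same way.

It remains to check (R3) for a connector. On the right side, the connector is $t_{34}$ and is followed by the caps $\omega_{23}$ and $\omega_{14}$. Two uses of \eqref{eq:slide} replace $t_{34}$ by $t_{12}$, which acts on the incoming strings. The rest of the diagram straightens to the identity.
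\end{proof}

\section{The Temperley-Lieb category of type $B$}\label{sect:TLB}

\subsection{The category and its generators}
Take $\CM=\{m,v\}$, $\CV=\{v\}$, $\CG_1=\emptyset$ and $\delta_v=-2$. The string coloured $m$ is the pole, and strings coloured $v$ are thin. Write $X=X_{vv}$ and $E=\cup\circ\cap$. The monoidal category $\MTL(-2)$ of \cite[\S 3.6]{LZ} is obtained by adding the relations
\begin{equation}\label{eq:TL}
\BH(v,v)=X-E,\qquad X=-I\ot I-E.
\end{equation}

We abbreviate the object $(m,v^r)$ to $r$. Let $\cup_i:r\to r+2$ and $\cap_i:r+2\to r$ be the cup and cap on the thin positions $i,i+1$. For $r\ge1$, let $\BH:r\to r$ be the connector from the pole to the first thin string. Put
\[
Z_\ell=\cap_1\BH^\ell\cup_1:0\to0,\qquad \BB=\BH\,\cup_1:r\to r+2.
\]

\begin{definition}
Let $\lambda\in\C$ and $c=\lambda(\lambda+2)$. The category $\TLB(-2,\lambda)$ is the full subcategory of $\MTL(-2)$ on the objects $r\ge0$, modulo the relations $Z_2\ot I^{\ot r}=-2c\,\id_r$.
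\end{definition}

This is the category of \cite[Theorem 7.3]{LZ}. Its relations are stable under adding thin strings on the right. For the rest of this section we work in $\TLB(-2,\lambda)$.

\begin{lemma}\label{lem:gen}
Every morphism is a linear combination of words in $\cup_i$, $\cap_i$ and $\BH$.
\end{lemma}

\begin{proof}
Consider a composite of generators of $\MTL(-2)$, each tensored with identities. No generator changes the number of poles, so every intermediate object has the form $(v^a,m,v^b)$. Identify this object with $a+b$ by moving the pole to the left. By (R1), (R4) and the first relation of \eqref{eq:TL}, each factor becomes either a combination of Brauer diagrams on the thin strings, or a conjugate of $\BH$ by a permutation of the thin strings. The second relation of \eqref{eq:TL} then removes all crossings.
\end{proof}

\subsection{Standard diagrams}

\begin{lemma}\label{lem:rules}
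The following rules hold whenever both sides are defined.
\begin{enumerate}
\item $\BB\,\cup_i=\cup_{i+2}\,\BB$ and $\cap_{i+2}\,\BB=\BB\,\cap_i$.
\item $\cap_2\,\BB=\BH$.
\item $\cap_1\,\BB=0$.
\item $\BH\,\BB=2\BB+c\,\cup_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rule (1) is the interchange law. For (2), note that $\cap_2$ commutes with $\BH$ and that $\cap_2\cup_1=\id$.

Substitute $X=-I\ot I-E$ in (R5) and straighten. The result is $-Z_1\ot I-\BH=-\BH$, so $Z_1\ot I=0$. Closing the thin string gives $-2Z_1=0$, which is (3).

For (4), work on the object $2$, where $E=\cup_1\cap_1$. By (3) we have $E\BH E=0$. Hence \eqref{eq:TL} gives
\[
\BH_{13}=(1+E)\BH(1+E)=\BH+E\BH+\BH E,\qquad \BH_{23}=-1-2E.
\]
The first relation of (R6) now reads
\[
0=[\BH,\,E\BH+\BH E-2E]=[\BH^2-2\BH,\,E].
\]
Composing with $\cup_1$ on the right, we get
\[
-2(\BH^2-2\BH)\cup_1=\cup_1(Z_2-2Z_1)=-2c\,\cup_1.
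\]
This is (4) on the object $0$. The general case follows by adding thin strings.
\end{proof}

A \emph{cup diagram} $j\to n$ is a word in the $\cup_i$. By the interchange law it depends only on its picture, which is planar and has $j$ through strings and $(n-j)/2$ cups. Let $\CC(j,n)$ be the set of these pictures. The \emph{standard diagrams} $0\to n$ are the morphisms
\[
D\,\BB^k,\qquad k\ge0,\quad D\in\CC(2k,n).
\]

\begin{lemma}\label{lem:span}
The standard diagrams span $\Hom(0,n)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gen} and rule (2), the morphisms are spanned by words in $\cup_i$, $\cap_i$ and $\BB$. The identity of $0$ is standard. It therefore suffices to show that each letter takes $D\BB^k$ to a combination of standard diagrams. This is clear for $\cup_i$, and for $\BB$ it follows from rule (1).

A cap which meets a cup either closes a loop, or straightens it, or passes it. So $\cap_iD$ is either a multiple of a cup diagram, or equals $D'\cap_j$ for a cup diagram $D'$. In the second case, use rule (1) to move $\cap_j$ to the right through $\BB^k$ until its index is $1$ or $2$. The four rules then give
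\[
\cap_j\,\BB^k=
\begin{cases}
0,& j\text{ odd},\\
2\,\BB^{k-1}+c\,\cup_{j-1}\BB^{k-2},& j\text{ even},
\end{cases}
\qquad 1\le j\le 2k-1.
\]
Thus $D'\cap_j\BB^k$ is a combination of standard diagrams.
\end{proof}

\section{Applications to highest weight modules for $\fsp_2$}\label{sect:sp2}

\subsection{The functor $\CF_M$}
Let $\fg=\fsp_2$ have standard basis $\e,\f,\h$. Let $V=\C^{0|2}$ have basis $v_+,v_-$ of weights $1,-1$, with $\e v_-=v_+$ and $\f v_+=v_-$. We omit tensor signs between vectors of $V$. The normalisations of \cite{LZ} are
\begin{gather*}
\omega(v_+,v_-)=1=-\omega(v_-,v_+),\qquad \check\omega(1)=v_-v_+-v_+v_-,\\
t=-(\h\ot\h+2\,\e\ot\f+2\,\f\ot\e).
\end{gather*}

Fix any $\lambda\in\C$. Let $M$ be a module generated by a vector $m_+\ne0$ with $\e m_+=0$ and $\h m_+=\lambda m_+$. The vectors $\f^km_+$ with $0\le k<\dim M$ form a basis of $M$. The operator $\h$ is diagonal in this basis, and $\e$ lowers the exponent $k$. For the Verma module $M_\lambda$, every $k\ge0$ occurs. Let $\CT_M(V)$ be the full category of $\fg$-modules with objects $M\ot V^{\ot r}$, $r\ge0$.

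\begin{lemma}\label{lem:FM}
The functor $\SF$ with $m\mapsto M$ and $v\mapsto V$ induces a functor $\CF_M:\TLB(-2,\lambda)\to\CT_M(V)$. For $x\in M$,
\begin{equation}\label{eq:B}
\CF_M(\BB)(x)=-2\,\f x\ot v_+v_++\h x\ot(v_+v_-+v_-v_+)+2\,\e x\ot v_-v_-.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be the unsigned flip of $V\ot V$. On the four basis vectors one reads off that $X$, $E$ and $\BH(v,v)$ act as $-\sigma$, $\sigma-1$ and $1-2\sigma$ respectively. So \eqref{eq:TL} is preserved.

Formula \eqref{eq:B} results from applying $t\ot\id$ to $x\ot\check\omega(1)$. Similarly, $\cap_1\BH$ acts by
\[
x\ot v_+v_+\mapsto2\,\e x,\qquad x\ot v_\pm v_\mp\mapsto-\h x,\qquad x\ot v_-v_-\mapsto-2\,\f x.
\]
Hence $Z_2=\cap_1\BH\BB$ acts as $-2(\h^2+2\e\f+2\f\e)$. This endomorphism multiplies the generator $m_+$ by $-2\lambda(\lambda+2)$, so it is the scalar $-2c$.
\end{proof}

\subsection{Highest weight vectors in $V^{\ot n}$}
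Let $K(j,n)$ be the space of vectors of weight $j$ in $V^{\ot n}$ which are killed by $\e$. It is zero for $j<0$, since $V^{\ot n}$ is finite dimensional. A diagram $D\in\CC(j,n)$ gives a homomorphism $V^{\ot j}\to V^{\ot n}$. Let $w_D\in K(j,n)$ be the image of $v_+^{\ot j}$.

\begin{lemma}\label{lem:cups}
The vectors $w_D$, $D\in\CC(j,n)$, form a basis of $K(j,n)$.
\end{lemma}

\begin{proof}
We use induction on $n$, the cases $n=0$ and $j<0$ being clear. For $w=w'\ot v_++w''\ot v_-$ we have
\[
\e w=(\e w'+w'')\ot v_++\e w''\ot v_-.
\]
So $w\mapsto w''$ maps $K(j,n)$ into $K(j+1,n-1)$, with kernel $K(j-1,n-1)\ot v_+$.

The diagrams in $\CC(j,n)$ are of two kinds. Those whose last top point lies on a through string are the diagrams $D'\ot I$ with $D'\in\CC(j-1,n-1)$. They give the vectors $w_{D'}\ot v_+$, which by induction form a basis of the kernel. Those whose last top point lies on a cup are the diagrams $(D''\ot I)\cup_{j+1}$ with $D''\in\CC(j+1,n-1)$. They give vectors with $w''=-w_{D''}$, and by induction these $w''$ form a basis of $K(j+1,n-1)$. The two families together therefore form a basis of $K(j,n)$.
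\end{proof}

\subsection{The isomorphism theorem}

\begin{theorem}\label{thm:iso}
Let $\lambda\in\C$, and let $M$ be any highest weight module of highest weight $\lambda$.
\begin{enumerate}
\item The images of the standard diagrams $D\BB^k:0\to n$ with $k<\dim M$ form a basis of $\Hom_\fg(M,M\ot V^{\ot n})$, and $\CF_M$ is full.
\item For the Verma module, $\CF_{M_\lambda}:\TLB(-2,\lambda)\to\CT_{M_\lambda}(V)$ is an isomorphism of categories.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be the space of vectors of weight $\lambda$ in $M\ot V^{\ot n}$ which are killed by $\e$. Evaluation at $m_+$ embeds $\Hom_\fg(M,M\ot V^{\ot n})$ in $S$. A non-zero $z\in S$ is uniquely of the form
\[
z=\sum_{i=0}^k\f^im_+\ot w_i,\qquad w_k\ne0,\quad k<\dim M,
\]
where $w_i$ has weight $2i$. Call $k$ the degree of $z$, and $w_k$ its leading coefficient. Since $\e$ lowers exponents in $M$, the coefficient of $\f^km_+$ in $\e z$ is $\e w_k$. Hence
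\begin{equation}\label{eq:lead}
w_k\in K(2k,n).
\end{equation}
On the other hand, only the first term of \eqref{eq:B} raises the exponent. Therefore
\begin{equation}\label{eq:tri}
\CF_M(D\BB^k)(m_+)=(-2)^k\,\f^km_+\ot w_D+\text{terms of lower degree}.
\end{equation}

By Lemma \ref{lem:cups}, the vectors \eqref{eq:tri} with a given $k<\dim M$ have leading coefficients which form a basis of $K(2k,n)$. A linear relation among all the vectors \eqref{eq:tri} with $k<\dim M$ is therefore trivial, as one sees from its top degree. By \eqref{eq:lead}, we can lower the degree of any non-zero $z\in S$, or reduce it to zero, by subtracting a combination of them. So they form a basis of $S$, and the corresponding homomorphisms form a basis of $\Hom_\fg(M,M\ot V^{\ot n})$.

Bending the $r$ incoming thin strings upwards with nested cups identifies $\Hom(r,s)$ with $\Hom(0,s+r)$. This holds in both categories, by straightening, and is compatible with $\CF_M$. So $\CF_M$ is full, which proves (1).

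If $M=M_\lambda$, there is no restriction on $k$. The spanning family of Lemma \ref{lem:span} is then sent to a basis, so $\CF_M$ is bijective on each $\Hom(0,n)$, and hence on each $\Hom(r,s)$. It is also bijective on objects. This proves (2).
\end{proof}

For $\lambda\notin\{-2,-3,\dots\}$, part (2) is \cite[Theorem 7.3]{LZ}. The dimension formula which is an input there is now a consequence.

\begin{corollary}
For every $\lambda$, the standard diagrams form a basis of $\Hom(0,n)$ in $\TLB(-2,\lambda)$. The space $\Hom(r,s)$ has dimension $\binom{2N}{N}$ if $r+s=2N$, and is zero if $r+s$ is odd.
\end{corollary}

\begin{proof}
The first statement was obtained in the proof above. There are no standard diagrams for odd $n$. For $n=2N$ their number is $\sum_k\dim K(2k,2N)$. This is the number of simple summands of $V^{\ot2N}$, which equals the dimension of its zero weight space.
\end{proof}

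\begin{remark}
Neither \eqref{eq:lead} nor the leading term in \eqref{eq:tri} involves $\lambda$. This is why no highest weight has to be excluded. For non-projective $M_\lambda$, the dimension of $\Hom_\fg(M_\lambda,M_\lambda\ot V^{\ot n})$ is not new: it also follows from the solution of Kostant's problem for Verma modules \cite{Jo}. That result is not used here.
\end{remark}

\begin{thebibliography}{BCNR}

\bibitem[BCNR]{BCNR} J. Brundan, J. Comes, D. Nash and A. Reynolds, ``A basis theorem for the affine oriented Brauer category and its cyclotomic quotients'', {\sl Quantum Topol.} {\bf 8} (2017), 75--112.

\bibitem[Ca]{Ca} P. Cartier, ``Construction combinatoire des invariants de Vassiliev-Kontsevich des n\oe uds'', {\sl C. R. Acad. Sci. Paris S\'er. I} {\bf 316} (1993), 1205--1210.

\bibitem[FK]{FK} I. Frenkel and M. Khovanov, ``Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$'', {\sl Duke Math. J.} {\bf 87} (1997), 409--480.

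\bibitem[FP]{FP} S. M. Flores and E. Peltola, ``Higher-spin quantum and classical Schur-Weyl duality for $\mathfrak{sl}_2$'', arXiv:2008.06038.

\bibitem[FRS]{FRS} T. Franke, I. Runkel and V. Schomerus, ``Braided module categories from small braidings'', arXiv:2611.16900.

\bibitem[Ge]{Ge} N. Geer, ``The Kontsevich integral and quantized Lie superalgebras'', arXiv:math/0411053.

\bibitem[ILZ]{ILZ} K. Iohara, G. I. Lehrer and R. B. Zhang, ``Equivalence of a tangle category and a category of infinite dimensional $\mathrm U_q(\mathfrak{sl}_2)$-modules'', {\sl Represent. Theory} {\bf 25} (2021), 265--299.

\bibitem[Jo]{Jo} A. Joseph, ``Kostant's problem, Goldie rank and the Gelfand-Kirillov conjecture'', {\sl Invent. Math.} {\bf 56} (1980), 191--213.

\bibitem[K]{K} C. Kassel, {\em Quantum groups}, Graduate Texts in Mathematics {\bf 155}, Springer, 1995.

\bibitem[LNV]{LNV} A. Lacabanne, G. Naisse and P. Vaz, ``Tensor product categorifications, Verma modules and the blob 2-category'', arXiv:2005.06257.

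\bibitem[LV]{LV} A. Lacabanne and P. Vaz, ``Schur-Weyl duality, Verma modules, and row quotients of Ariki-Koike algebras'', {\sl Pacific J. Math.} {\bf 311} (2021), 113--133.

\bibitem[LZ]{LZ} G. I. Lehrer and R. B. Zhang, ``Polar Brauer categories, infinitesimal braids and Lie superalgebra representations'', arXiv:2404.00515.

\bibitem[MS]{MS} P. Martin and H. Saleur, ``The blob algebra and the periodic Temperley-Lieb algebra'', {\sl Lett. Math. Phys.} {\bf 30} (1994), 189--206.

\bibitem[RS]{RS} H. Rui and L. Song, ``Affine Brauer category and parabolic category $\mathcal O$ in types $B$, $C$, $D$'', {\sl Math. Z.} {\bf 293} (2019), 503--550.

\bibitem[RTW]{RTW} G. Rumer, E. Teller and H. Weyl, ``Eine f\"ur die Valenztheorie geeignete Basis der bin\"aren Vektorinvarianten'', {\sl Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.} (1932), 499--504.

\end{thebibliography}

\end{document}
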